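\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate,xspace}

\newcommand{\maxtotal}{\textsc{MaxTotal}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\diam}{diam}

\title{Consistent Labeling of\\ Zooming and Rotating Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  The labels of an interactive map should neither overlap nor flicker
  while the map is panned, zoomed, and rotated. Maximizing their total
  visibility under these constraints has been studied for zooming and
  for rotation separately. For zooming, only constant-factor
  approximations were known, even for congruent squares. Combining the
  operations was posed as an open problem by Gemsa, N\"ollenburg, and
  Rutter.

  We give an efficient polynomial-time approximation scheme for the
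  combined problem, and for zooming alone. It runs in $O(n\log^2 n)$
  time for fixed accuracy. It handles weighted, centered labels of
  bounded aspect ratio and arbitrary sizes, as well as labels of similar
  sizes anchored at their lower-left corners. If labels must stay
  visible when the user zooms in, we still obtain a polynomial-time
  approximation scheme. We also show that three natural extensions are
  APX-hard: individual minimum scales, unbounded aspect ratios, and
  point obstacles for corner-anchored labels.
\end{abstract}

\section{Introduction}

The user of a digital map pans, zooms, and rotates it, while the labels
stay upright and keep their size on the screen. Which labels fit
therefore changes from view to view, and choosing them separately for
each view makes them flicker. Been et al.~\cite{bdy} formulated
\emph{consistency} requirements that rule this out. Visibility should
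depend only on the current view, and a label should appear at most once
while the view changes monotonically. The resulting optimization problem,
\maxtotal, asks for a consistent labeling with maximum total visibility.

This problem has been approached one operation at a time. For zooming it
is NP-hard and has constant-factor approximations~\cite{bnpw,llp}. To our
knowledge no approximation scheme was known, even for congruent squares.
For rotation, Gemsa, N\"ollenburg, and Rutter~\cite{gnr} found an
efficient polynomial-time approximation scheme (EPTAS), that is, a
$(1-\eps)$-approximation in time $f(\eps)\cdot n^{O(1)}$. They asked how
rotation can be combined with zooming and panning.

Their algorithm rests on two facts: each label can conflict with only
constantly many others, and some optimal solution switches labels only at
finitely many events. Neither survives zooming. In a zoomed-out view all
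$n$ labels may compete for one spot, and the views in which a label is
shown form a two-dimensional region whose best boundary may be curved.

\paragraph{Our Results.}
We give an EPTAS for \maxtotal under panning, zooming, and rotation, and
also under panning and zooming alone (Theorem~\ref{thm:eptas}). Labels
may have weights and individual maximum scales. The algorithm needs one
geometric assumption, which we call \emph{balance}. It holds for centered
rectangles of bounded aspect ratio and arbitrary sizes. It also holds for
rectangles of similar sizes anchored at their lower-left corners, the main
label type of~\cite{gnr}.

In the \emph{simple} variant of the problem a label never disappears when
the user zooms in. For this variant we obtain a polynomial-time
approximation scheme (PTAS) under the same assumption
(Theorem~\ref{thm:ptas}). It becomes an EPTAS if sizes and weights vary
by a bounded factor (Corollary~\ref{cor:simple}).

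The starting point is that zooming provides slack at almost no cost. If a
labeling is moved to slightly smaller scales, its value hardly changes,
but gaps open between all visible labels. These gaps absorb small
rotations and rounding errors. Combined with random sampling of the views,
this gives a discrete problem in which a near-optimal solution has bounded
local complexity, however dense the input is.

We complement the schemes by showing that \maxtotal is APX-hard in each of
the following cases:
\begin{enumerate}[(i)]
\item congruent squares with individual minimum scales
  (Theorem~\ref{thm:ranges});
\item centered rectangles of unbounded aspect ratio, in the simple variant
  (Theorem~\ref{thm:aspect});
\item corner-anchored unit squares that must not cover any input point
  (Theorem~\ref{thm:points}).
\end{enumerate}
The last case has an EPTAS if the points are drawn as disks of any fixed
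positive radius.

\paragraph{Related Work.}
The zooming problem is known as active range optimization. Been et
al.~\cite{bnpw} proved NP-hardness already for the simple variant and gave
constant-factor approximations for several kinds of square labels. Liao et
al.~\cite{llp} obtained factors $1/6$ for congruent and $1/12$ for
arbitrary squares with individual scale ranges, and ratio
$O(\log n\log\log n)$ for arbitrary rectangles in the simple variant.
Zhang et al.~\cite{zplll} considered fairness and label importance. The
rotation model of~\cite{gnr} was evaluated experimentally
in~\cite{gnr-eval}. Panning and rotation have been combined along a
trajectory known in advance~\cite{gnn}, and Barth et al.~\cite{bnns} gave
a general framework for such one-parameter animations.

We borrow two techniques. The first is the shifting method of Hochbaum and
Maass~\cite{hm}, in the nested form developed for fat objects by Erlebach
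et al.~\cite{ejs} and Chan~\cite{chan}. The second is the idea that
packing problems become easier if objects may be shrunk
slightly~\cite{acw,wiese}. In those papers shrinking is a relaxation of
the problem. Here it is not: our output is valid for the given labels and
is compared with the true optimum.

\section{Model}\label{sec:model}

Let $B$ be the closed unit disk around the origin and $U_\alpha$ the
rotation by $\alpha$. A \emph{shape} is a closed convex set that contains
the origin and is a polygon with $O(1)$ vertices, a disk, or a point. Its
\emph{radius} is $r(Q)=\max_{x\in Q}|x|$. A map consists of distinct
\emph{anchors} $p_1,\dots,p_n$ and their labels. Label $i$ has a shape
$Q_i$ of radius $r_i>0$, a weight $w_i>0$, and a maximum scale $S_i>0$.

A \emph{view} is a pair $(s,\alpha)$ of a scale $s>0$ and an angle
$\alpha\in\Theta$. Here $\Theta$ is the full circle, or $\Theta=\{0\}$ if
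the map cannot be rotated. As in~\cite{bnpw,gnr} we keep the anchors fixed
and transform the labels. The \emph{footprint} of label $i$ in the view
$(s,\alpha)$ is $p_i+sU_\alpha Q_i$, so zooming out increases $s$. Panning
does not change footprints, and our labelings do not depend on it.

Optionally, every anchor carries a \emph{symbol} with a shape $O_i$. It is
transformed in the same way and is always present. The choice $O_i=\{0\}$
gives the hard conflicts of~\cite{gnr}.

A \emph{labeling} assigns to each label a measurable \emph{active region}
$A_i\subseteq(0,S_i]\times\Theta$. In every view the footprints of the
active labels must be pairwise disjoint and must miss the symbols of all
other anchors. The labeling is \emph{consistent} if every $A_i$ meets each
line of fixed angle in an interval and each circle of fixed scale in an
arc. Both may be empty. There are two natural additional requirements:
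\begin{itemize}
\item in a \emph{box} labeling, $A_i$ is the product of an interval and an
  arc;
\item in a \emph{simple} labeling, $(s,\alpha)\in A_i$ implies
  $(s',\alpha)\in A_i$ for $0<s'<s$.
\end{itemize}
Imposing none, one, or both gives four \emph{models}. In each of them
\maxtotal asks for a consistent labeling of maximum \emph{value}
\[
  \sum_i w_i\iint_{A_i}\varphi(s)\,ds\,d\alpha ,
\]
where $d\alpha$ is the uniform probability measure on $\Theta$. We write
$\OPT$ for the supremum. Unless stated otherwise $\varphi\equiv1$, which
is the usual objective. In Section~\ref{sec:properties} and
Theorem~\ref{thm:ptas}, $\varphi$ may be any non-increasing nonnegative
function whose integrals $\int_0^s\varphi$ are finite and available to the
algorithm. For example, $\varphi(s)=1/\max\{s,s_0\}$ counts all zoom
levels above $s_0$ equally.

Two labels intersect in the view $(s,\alpha)$ if and only if
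$p_{i'}-p_i\in sU_\alpha(Q_i-Q_{i'})$, where
$Q-Q'=\{x-x' : x\in Q,\ x'\in Q'\}$. We call a pair of shapes
\emph{$\rho$-balanced} if
\[
  \frac{r(Q)+r(Q')}{\rho}\,B\ \subseteq\ Q-Q' .
\]
A map is $\rho$-balanced if all pairs $(Q_i,Q_{i'})$ and $(Q_i,O_{i'})$
with $i\ne i'$ are. There are two main examples.
\begin{enumerate}[(a)]
\item Every $Q_i$ contains $(r_i/\rho)B$, and symbols are absent or are
  points. This covers centered rectangles of arbitrary sizes and aspect
  ratio at most $\lambda$, with $\rho=\sqrt{1+\lambda^2}$.
\item All labels are rectangles with side lengths in $[1,\lambda]$,
  anchored at their lower-left corners. Then
  $Q_i-Q_{i'}\supseteq[-1,1]^2$, so $\rho=2\sqrt2\lambda$ works without
  symbols. Symbols that are disks of radius $o>0$ are allowed if also
  $\rho\ge1+\sqrt2\lambda/o$.
\end{enumerate}
Running times refer to the real RAM with the operations customary for
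quadtrees, such as floor and logarithm~\cite[Ch.~2]{hp}.

\section{Properties of consistent labelings}\label{sec:properties}

In this section we show that a balanced map has a near-optimal labeling
that is constant on the cells of a fixed grid of views and keeps its
labels well apart. Fix a $\rho$-balanced map and $\eps\in(0,1/2]$, and put
\[
  \gamma=1+\eps,\qquad \eta=\frac{\eps}{3\rho},\qquad
  m=\lceil2\pi/\eta\rceil,\qquad \alpha_j=2\pi j/m .
\]
If $\Theta=\{0\}$, we take $m=1$ and all angles below are $0$.

\begin{lemma}\label{lem:slack}
  Let $K$ be convex with $(R/\rho)B\subseteq K\subseteq RB$, and let
  $|\theta|\le\eta$. Then $U_\theta K+2\eta RB\subseteq\gamma K$.
\end{lemma}
\begin{proof}
  The rotation moves each point of $K$ by at most $\eta R$. So the
  left-hand side lies in $K+3\eta RB\subseteq K+\eps K$, which equals
  $\gamma K$ by convexity. \qed
\end{proof}

A \emph{grid view} $g=(k,j)$ has a \emph{row} $k\in\mathbb Z$ and a
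\emph{column} $j\in\{0,\dots,m-1\}$. It stands for the set of views
$(\gamma^{k-1},\gamma^k]\times[\alpha_j,\alpha_{j+1})$. The \emph{padded
footprint} of label $i$ is
\[
  F_i(k,j)=p_i+\gamma^k\bigl(U_{\alpha_j}Q_i+\eta r_iB\bigr),
\]
and padded symbols are defined in the same way. As shapes are convex and
contain the origin, we have:
\begin{enumerate}[(F1)]
\item $F_i(g)$ contains the footprint of label $i$ in every view of $g$;
\item $F_i(k-1,j)\subseteq F_i(k,j)$;
\item $p_i+\eta\gamma^kr_iB\subseteq F_i(k,j)\subseteq p_i+2\gamma^kr_iB$.
\end{enumerate}

A grid view $(k,j)$ is \emph{admissible} for label $i$ if
$\gamma^k\le S_i$ and $F_i(k,j)$ misses the padded symbols of the other
anchors. By (F2), all grid views below an admissible one are admissible.

An \emph{assignment} gives each label a set of admissible grid views, its
\emph{pattern}. We identify a pattern with the union of its grid views.
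The assignment is \emph{safe} if $F_i(g)\cap F_{i'}(g)=\emptyset$ whenever
two labels $i,i'$ are both active in $g=(k,j)$. It is \emph{spacious} if
these two sets even have distance more than $\eta\gamma^k(r_i+r_{i'})$. A
\emph{grid labeling} is an assignment whose patterns obey the rules of the
chosen model. By (F1), a safe grid labeling is a feasible solution.

\begin{lemma}\label{lem:discretize}
  In each of the four models, for every consistent labeling of value $W$
  there is a spacious grid labeling of value at least $(1-3\eps)W$.
\end{lemma}
\begin{proof}
  Choose $u,v\in[0,1)$ independently and uniformly, and let
  $\sigma_k=\gamma^{k+1+u}$ and $\beta_j=\alpha_j+2\pi v/m$. Give label $i$
  the pattern
  \[
    P_i=\{(k,j) : (\sigma_k,\beta_j)\in A_i\}.
  \]
  Sampling turns intervals into intervals of rows and arcs into cyclic
  intervals of columns. It also preserves products and downward closure.
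  So $P_i$ obeys the rules of the model.

  Suppose that $(k,j)\in P_i\cap P_{i'}$ and that the two padded footprints
  have distance at most $\eta\gamma^kR$, where $R=r_i+r_{i'}$. With
  $K=Q_i-Q_{i'}$, Lemma~\ref{lem:slack} gives
  \[
    p_{i'}-p_i\in\gamma^k\bigl(U_{\alpha_j}K+2\eta RB\bigr)
    \subseteq\gamma^{k+1}U_{\beta_j}K\subseteq\sigma_kU_{\beta_j}K .
  \]
  Then the two labels intersect in the view $(\sigma_k,\beta_j)$, a
  contradiction. The same computation with $O_{i'}$ in place of $Q_{i'}$,
  together with $\gamma^k\le\sigma_k\le S_i$, shows that all grid views in
  $P_i$ are admissible. Hence we have a spacious grid labeling.

  Since $\varphi$ is non-increasing and $\gamma^k\le\sigma_k\le\gamma^{k+2}$,
  the grid view $(k,j)$ has measure at least
  \[
    \frac{\eps\gamma^{k-1}\varphi(\sigma_k)}{m}\ \ge\
    \gamma^{-3}\cdot\frac{\varphi(\sigma_k)\,\sigma_k\ln\gamma}{m}.
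  \]
  We have $d\sigma_k=\sigma_k\ln\gamma\,du$. Therefore the sum of the last
  fraction over $P_i$ has expectation
  $\iint_{A_i}\varphi(s)\,ds\,d\alpha$. Some choice of $u,v$ thus has value
  at least $\gamma^{-3}W\ge(1-3\eps)W$. \qed
\end{proof}

The grid itself does not depend on $u$ and $v$. So it suffices to find a
\emph{safe} grid labeling that is almost as good as every \emph{spacious}
one.

\section{Complexity}\label{sec:complexity}

Lemma~\ref{lem:discretize} uses balance and the freedom to move to smaller
scales. Before turning to algorithms, we show that neither can simply be
dropped. All labels in this section have weight $1$.

\subsection{Minimum Scales}

In the general problem of Been et al.~\cite{bnpw}, every label has its own
interval of scales in which it may be active. We reduce from
\textsc{Longest Run Subsequence}. Given a string, this problem asks for a
longest subsequence in which the occurrences of each letter are
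consecutive. It is APX-hard even if every letter occurs at most
twice~\cite{ds}.

\begin{theorem}\label{thm:ranges}
  With individual minimum and maximum scales, \maxtotal is APX-hard for
  centered unit squares and $\Theta=\{0\}$.
\end{theorem}
\begin{proof}
  Let $x_1\dots x_N$ be a string over $\{1,\dots,N\}$ in which every letter
  occurs at most twice. Its optimum $L$ is at least $N/2$. Put
  $\mu=1/(10N)$ and $\tau=\mu/(4N)$, and define the \emph{slots}
  $I_t=[1+(t-1)\tau,\,1+t\tau)$ for $t=1,\dots,N$. Each letter $a$ gets a
  label at $(a\mu,0)$ that may be active throughout $[1,1+N\tau)$. Each
  slot $I_t$ gets two \emph{guards} at $(x_t\mu\pm(1+\mu/2),\,t\mu)$ that
  may be active only in $I_t$.

  All relevant scales lie in $[1,1+\mu/4)$, so any two letter labels
  intersect. In $I_t$ the two guards miss each other and the label of
  $x_t$, and every other letter label meets exactly one guard. Hence at
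  most three labels are active at a scale in $I_t$, and three only if
  $x_t$ is active.

  Given a run subsequence of length $y$, activate each letter from the slot
  of its first chosen position to the slot of its last, and add all guards
  that fit. This has value $\tau(2N+y)$.

  Conversely, take a labeling of value $\tau(2N+y)$ and a uniform
  $u\in[0,1)$. Select position $t$ if $x_t$ is active at scale
  $1+(t-1+u)\tau$. The letters have disjoint active intervals, so this is a
  run subsequence, and its expected length is at least $y$. Only $O(N)$
  values of $u$ need to be tried. Thus $\OPT=\tau(2N+L)$, and a
  $(1-\eps)$-approximation yields a run subsequence of length at least
  $(1-5\eps)L$. \qed
\end{proof}

\subsection{Unbounded Aspect Ratio}

The next two reductions start from a cubic graph $G$ with vertices
$1,\dots,N$ and edges $1,\dots,3N/2$. Its independence number $a(G)$ is at
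least $N/4$, and it is NP-hard to approximate within some constant
factor~\cite{cc}. If $e(X)$ is the number of edges inside a vertex set
$X$, then $|X|-e(X)\le a(G)$.

\begin{theorem}\label{thm:aspect}
  Simple \maxtotal is APX-hard for centered rectangles, $\Theta=\{0\}$, and
  $S_i=1$ for all $i$.
\end{theorem}
\begin{proof}
  Put $\theta=N^{-4}$, $J=N^4/2$, and $y_j=\theta N^{j-J-1}$ for
  $j=1,\dots,J$. Note that $y_j\le\theta/N$. Every vertex $v$ gets $J$
  \emph{bars}. Bar $j$ has center $(0,\,vN^{-3}+y_j)$, half-height
  $y_j/\theta$, and half-width $2N^6$. For each edge $e$ at $v$ there is a
  \emph{post} of $v$ with center $(e,\,vN^{-3})$, half-height $1$, and
  half-width $1/4$. All numbers have polynomially many bits.

  Posts of different edges never meet. Comparing coordinates also gives
  the following.
  \begin{enumerate}[(1)]
  \item Bars $j>j'$ of one vertex meet exactly from scale
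    $\theta(y_j-y_{j'})/(y_j+y_{j'})$ on. This threshold lies between
    $\theta\frac{N-1}{N+1}$ and $\theta$.
  \item For $s\ge\theta/N$, every post of $v$ meets every bar of $v$.
  \item For $s\le\theta$, labels of different vertices are disjoint.
  \item For $s\ge N^{-2}$, every post meets every bar, and the two posts of
    an edge meet each other.
  \end{enumerate}

  Given a maximum independent set, activate all its bars below scale
  $\theta\frac{N-1}{N+1}$. For every edge, activate on $(0,1]$ one post
  that belongs to a vertex outside the set. As $\theta J=1/2$, the value is
  at least $3N/2+a(G)/2-1$.

  Conversely, take any simple labeling, and let $X$ be the set of vertices
  with a bar that is active at scale $\theta/N$. By (2) and simplicity, from
  this scale on only bars of $X$ and posts outside $X$ are active. So the
  number of active labels is at most
  \[
    \begin{array}{l@{\qquad}l}
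      NJ+3N & \text{for } s<\theta/N,\\
      J|X|+3N & \text{for } \theta/N\le s<\theta,\\
      4N & \text{for } \theta\le s<N^{-2},\\
      \max\{N,\ 3N/2-e(X)\} & \text{for } s\ge N^{-2}.
    \end{array}
  \]
  Integrating and using $N\ge4$, the value is at most
  \[
    |X|/2+\max\{N,\ 3N/2-e(X)\}+2\ \le\ 3N/2+a(G)/2+2 .
  \]
  Hence $\OPT=3N/2+a(G)/2\pm2$, and the theorem follows from $a(G)\ge N/4$.
  \qed
\end{proof}

\subsection{Point Obstacles and Corner Anchors}

\begin{theorem}\label{thm:points}
  In each of the four models with rotation, \maxtotal is APX-hard for unit
  squares anchored at their lower-left corners and symbols $O_i=\{0\}$.
\end{theorem}
\begin{proof}
  A \emph{slot} is now an arc of length $\pi/(12N)$. Divide
  $[\pi/8,3\pi/8]$ into $3N$ \emph{upper} slots, one for each incident pair
  $(v,e)$, with the three slots of each vertex consecutive. In
  $[9\pi/8,11\pi/8]$ choose disjoint \emph{lower} slots, one for each vertex
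  and one for each edge.

  There are $4N$ \emph{main} labels, each with an upper and a lower arc. The
  label of a vertex $v$ has the three upper slots of $v$ and the lower slot
  of $v$. The label of a pair $(v,e)$ has the upper slot of $(v,e)$ and the
  lower slot of $e$.

  Put $\mu=N^{-5}$ and $s_0=4N\mu$. Anchor the main labels at
  $(\mu,0),\dots,(4N\mu,0)$, with maximum scale $1$. At distance $\mu/10$
  from each of these anchors place six auxiliary points, whose labels have
  maximum scale $s_0$. Two of them lie in the directions $0$ and $\pi$. For
  each arc $(\beta,\beta')$ of the main label, two more lie in the
  directions $\beta$ and $\beta'+\pi/2$.

  At angle $\alpha$ a label extends in the directions
  $[\alpha,\alpha+\pi/2]$. Between the six directions, the only gaps wider
  than $\pi/2$ are those created for the two arcs. All other points are seen
  within an angle of less than $\pi/8$ from the horizontal. So a main label
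  covers no other point at the angles inside its two arcs, and for $s>s_0$
  it covers a point at all other angles. Moreover, for $s>s_0$ any two main
  labels intersect.

  Fix a scale $s>s_0$. Every main label is active within only one of its two
  arcs, and at most one label is active at each angle. Let $X$ be the set of
  vertices whose label uses its lower arc. The chosen arcs of the vertex
  labels cover at most $3N-2|X|$ slots. The two labels of an edge add at
  most two slots, and at most one if the edge has no endpoint in $X$. As
  $3|X|-e(X)$ edges have an endpoint in $X$, the total is at most
  \[
    3N-2|X|+3N/2+3|X|-e(X)\ \le\ 9N/2+a(G).
  \]
  If $X$ is a maximum independent set, this number is attained with pairwise
  disjoint arcs. Their products with $(0,1]$ form a simple box labeling.

  The scales up to $s_0$ contribute $O(N^{-3})$. Rounding the auxiliary
  points to rational coordinates, with angular error $N^{-4}$, changes the
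  optimum by $O(N^{-3})$ as well. Hence
  $\OPT=(9N/2+a(G))/(24N)\pm O(N^{-3})$. \qed
\end{proof}

\section{Approximation Algorithms}\label{sec:algorithms}

We return to $\rho$-balanced maps and the notation of
Section~\ref{sec:properties}. From now on, constants may depend on $\eps$
and $\rho$.

Both schemes use the following version of the nested shifting
of~\cite{ejs}. A \emph{grid system} with ratio $M$ is a sequence
$(G_q)_{q\in\mathbb Z}$ of square grids in the plane with half-open cells.
Every cell of $G_q$ consists of $M\times M$ cells of $G_{q-1}$, which we
call its \emph{pixels}. Given $\Lambda\ge1$, a \emph{home} of a disk of
radius $R$ is a cell that contains the disk and whose pixels have diameter
at most $R/\Lambda$. A disk has at most one home, because it is larger than
a pixel of that home and hence also than any smaller cell, and because the
pixels of any larger cell would have diameter at least $2R$.

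\begin{lemma}\label{lem:grids}
  For every $\Lambda\ge1$ there are a power of two
  $M=(\Lambda/\eps)^{O(1/\eps)}$ and $O(1/\eps^2)$ grid systems with ratio
  $M$ such that every disk has a home in at least a $(1-\eps)$-fraction of
  the systems.
\end{lemma}
\begin{proof}
  Let $b\ge3/\eps$ be the smallest integer of the form $2^a-1$. Let $\kappa$
  be the smallest power of $b+1$ with $\kappa\ge4b\Lambda$, and put
  $M=\kappa^b$. For $\sigma,\tau\in\{0,\dots,b-1\}$ let
  $u_q=\kappa^{bq+\sigma}$, and let $G_q$ be formed by the horizontal and
  vertical lines at the coordinates $(\tau+b\mathbb Z)u_q$. These grids are
  nested because $M\equiv1\pmod b$.

  The intervals $[\kappa^e/2,\,2b\Lambda\kappa^e)$ for $e\in\mathbb Z$ are
  pairwise disjoint. So for a given radius $R$ and all but at most one
  $\sigma$, there is a $q$ with $2b\Lambda u_{q-1}\le R<u_q/2$. The pixels of
  $G_q$ then have diameter $\sqrt2\,bu_{q-1}\le R/\Lambda$. The disk has
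  diameter less than $u_q$, so it meets a line of $G_q$ for at most two
  values of $\tau$. The fraction of bad pairs $(\sigma,\tau)$ is at most
  $3/b\le\eps$. \qed
\end{proof}

Two cells of a grid system are disjoint or nested, so any finite set of
homes forms a forest under inclusion. A proper descendant of a home lies
inside one of its pixels.

\subsection{A Bounded Range of Scales}

A \emph{band} is the set of all grid views in at most $H$ consecutive rows,
for a constant $H$. Within a band, the size of each label changes only by a
constant factor, but different labels may still have very different sizes.

\begin{lemma}\label{lem:band}
  Let $V$ be a band and $\mathcal P$ a family of subsets of $V$ with
  $\emptyset\in\mathcal P$. Given $n'$ labels and their admissible grid views
  in $V$, we can compute in $O(n'\log n')$ time a safe assignment with
  patterns from $\mathcal P$ whose value is at least $1-\eps$ times that of
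  every spacious one.
\end{lemma}
\begin{proof}
  Let $t$ be the top row of $V$. Associate with label $i$ the disk of radius
  $2\gamma^tr_i$ around $p_i$. By (F3) it contains $F_i(g)$ for all $g\in V$.
  Apply Lemma~\ref{lem:grids} with $\Lambda=2\gamma^H/\eta$ and try all
  systems, each time discarding the labels without a home. Every spacious
  assignment keeps a $(1-\eps)$-fraction of its value in some system. By the
  choice of $\Lambda$, the pixels of the home of label $i$ have diameter at
  most $\eta\gamma^kr_i$ for every row $k$ of $V$.

  Say that label $i$ \emph{occupies} a pixel of its home in $g$ if it is
  active in $g$ and $F_i(g)$ meets the pixel. Call an assignment
  \emph{separated} if, in every $g\in V$,
  \begin{itemize}
  \item no pixel is occupied by two labels, and
  \item no active label has its home inside an occupied pixel.
  \end{itemize}
  A separated assignment is safe. Conversely, a violation of either
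  condition gives two active padded footprints that meet a common pixel of
  the home of one of them. By the bound on its diameter, this cannot happen
  in a spacious assignment. So it suffices to compute an optimal separated
  assignment.

  We first reduce the number of labels with a given home $z$. The
  \emph{type} of such a label records, for each $g\in V$, whether $g$ is
  admissible and which pixels $F_i(g)$ meets. There are constantly many
  types. Each label with a nonempty pattern occupies some pixel in some grid
  view, so at most $M^2|V|$ labels with home $z$ are used. We may therefore
  keep only the $M^2|V|$ heaviest labels of each type. Indeed, any other used
  label can hand its pattern to an unused one among these without loss.

  For a home $z$ and $X\subseteq V$, let $T(z,X)$ be the best value of a
  separated assignment for the labels with home $z$ or a descendant of $z$
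  that uses no grid view in $X$. To compute it, enumerate the constantly many
  ways of giving admissible patterns from $\mathcal P$ that avoid $X$ to the
  kept labels with home $z$, so that no pixel is occupied twice in the same
  grid view. For a pixel $\pi$, let $X_\pi$ consist of $X$ and the grid views
  in which $\pi$ is occupied. Then $T(z,X)$ is the maximum of the value of the
  chosen patterns plus
  \[
    \sum_{\text{pixels }\pi\text{ of }z}\ \
    \sum_{\text{children }z'\subseteq\pi}T(z',X_\pi).
  \]
  The optimum is the sum of $T(z,\emptyset)$ over all roots $z$.

  The inner sums can be tabulated for all subsets of $V$, so the dynamic
  program takes $O(n')$ time. Up to translation and scaling, all homes are
  dyadic squares. Their forest is therefore obtained from a compressed
  quadtree in $O(n'\log n')$ time~\cite[Ch.~2]{hp}. \qed
\end{proof}

\subsection{An Efficient Polynomial-Time Approximation Scheme for \maxtotal}

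Let $\varphi\equiv1$. A grid view in row $k$ has measure
$\eps\gamma^{k-1}/m$, and all rows up to $k$ together have measure
$\gamma^k$. We cut the scale axis into bands and solve them independently.
A label may then be used in several bands, which violates consistency. But
if the bands are far enough apart, only the highest use matters. The
algorithm has four steps.

\paragraph{Step 1: Pruning.}
Compute the highest admissible row of every label in every column. This
takes $O(n)$ time without symbols. With symbols it takes $O(n^2)$ time,
since for each label and symbol only constantly many rows can be the first
in which their padded versions meet. Let $t_i$ be the highest admissible row
of label $i$ and $v^*=\max_iw_i\gamma^{t_i}$. Using a single grid view shows
that $\OPT\ge\eps v^*/(\gamma m)$.

Call a row $k\le t_i$ \emph{relevant} for label $i$ if
$w_i\gamma^k\ge\eps^2v^*/(\gamma mn)$. Each label has $O(\log n)$ relevant
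rows. The rows below these contribute at most
$\eps^2v^*/(\gamma m)\le\eps\,\OPT$ in total to any labeling.

\paragraph{Step 2: Bands.}
Let $L$ be the smallest integer with $\gamma^L\ge m/\eps^2$. Group the rows
into blocks of $L$ consecutive rows and remove every
$\lceil1/\eps\rceil$-th block, trying all offsets. The remaining rows form
bands of constant height with gaps of $L$ rows. For a given labeling, some
offset removes at most an $\eps$-fraction of its value.

\paragraph{Step 3: Solving the bands.}
Apply Lemma~\ref{lem:band} to each band and the labels that have a relevant
row in it. The family $\mathcal P$ consists of the restrictions to the band
of all patterns that obey the model. A nonempty pattern returned for a label
in some band is a \emph{copy} of that label.

The restriction of a spacious grid labeling to a band is spacious. So by
Lemma~\ref{lem:discretize}, for the best offset the copies have total value
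at least $(1-6\eps)\OPT$. Each label takes part in $O(\log n)$ bands, so
this step takes $O(n\log^2n)$ time.

\paragraph{Step 4: Merging.}
Keep only the highest copy of each label. In the two non-simple models this
is a safe grid labeling. If the kept copy of label $i$ contains a grid view
in row $k$, it has value at least $w_i\eps\gamma^{k-1}/m$. The other copies
lie in rows at most $k-L-1$ and have total value at most
$w_i\gamma^{k-L-1}$. The ratio is at most $m\gamma^{-L}/\eps\le\eps$, so the
result has value at least $(1-7\eps)\OPT$.

\medskip
The constant factor in the running time is dominated by the enumeration in
Lemma~\ref{lem:band}. It is exponential in a polynomial in $M$ and $|V|$,
where $\Lambda=(\rho/\eps)^{O(1/\eps)}$ and
$M=(\rho/\eps)^{O(1/\eps^2)}$. Rescaling $\eps$ gives our main result.

\begin{theorem}\label{thm:eptas}
  For $\rho$-balanced maps, with or without rotation, \maxtotal has an EPTAS
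  both for consistent labelings and for box labelings. It runs in time
  $O(f\cdot n\log^2n)$ without symbols and $O(f\cdot n^2)$ with symbols, where
  $f=\exp\bigl((\rho/\eps)^{O(1/\eps^2)}\bigr)$.
\end{theorem}

In the simple models a copy must be extended to all smaller scales, where it
can hit copies from lower bands. If all labels are comparable, these
collisions are cheap to repair.

\begin{corollary}\label{cor:simple}
  If the weights differ by at most a constant factor $\lambda$, and so do the
  radii $r_i$, then both simple models have an EPTAS as well. Its running time
  is as in Theorem~\ref{thm:eptas}, with a factor $f$ that also depends on
  $\lambda$.
\end{corollary}
\begin{proof}
  Run Steps 1--3 with a larger constant $L$, and replace Step~4 as follows.
  For a copy with top row $t$, consider a grid of squares of side
  $4r_{\max}\gamma^t$. Delete the copy if the square of its anchor, or one of
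  the eight neighboring squares, contains the anchor of a copy in a higher
  band. In particular, at most one copy of each label survives. Since weights
  are comparable, only $O(\log n)$ rows occur, and this takes $O(n\log^2n)$
  time by sorting.

  Extend each surviving copy downward by repeating its pattern in the bottom
  row of its band. Copies from the same band stay safe by (F2). Copies from
  different bands are safe by (F3), because their anchors are more than
  $4r_{\max}\gamma^t$ apart, where $t$ is the lower top row.

  Charge each deleted copy to a higher copy that caused the deletion. Fix a
  higher copy with top row $t'$. Copies that are active in a common grid view
  $(t,j)$ have anchors more than $\eta\gamma^tr_{\min}$ apart by (F3). So
  $O(m\lambda^2/\eta^2)$ copies with top row $t$ are charged to it. Each has
  value at most $w_{\max}\gamma^t$, and $t<t'-L$. The total charge is thus
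  $O(w_{\max}\gamma^{t'-L})$, with a constant independent of $L$. The charged
  copy has value at least $w_{\min}\eps\gamma^{t'-1}/m$. For a large enough
  constant $L$, we lose at most an $\eps$-fraction of the value of all copies.
  \qed
\end{proof}

\subsection{A Polynomial-Time Approximation Scheme for Simple Labelings}

With arbitrary sizes and weights, distant bands really interact. One large
label that is visible up to a high scale can suppress many small labels at
low scales. We therefore treat all scales at once. A label is placed in the
grid system according to the size of its largest footprint, so its home now
depends on its pattern. In this subsection $\varphi$ is any function allowed
in Section~\ref{sec:model}.

Let $d$ be the smallest distance between two anchors and $r$ the largest
radius of a label or symbol. Put
\[
  k_0=\bigl\lfloor\log_\gamma\min\{\min\nolimits_iS_i,\ d/(6r)\}\bigr\rfloor,
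  \qquad k_1=\bigl\lfloor\log_\gamma\max\nolimits_iS_i\bigr\rfloor .
\]
Then $k_1-k_0$ is polynomial in the input length. In rows up to $k_0$ all
grid views are admissible, and any two labels satisfy the condition for
spaciousness. So in a spacious simple grid labeling we may raise to row $k_0$
every nonempty column of a pattern that ends below it. This respects both
simple models and does not decrease the value.

A \emph{candidate} $c$ is a label $i$ together with a nonempty admissible
pattern that obeys the model and whose nonempty columns end in rows between
$k_0$ and $k_1$. There are at most $n(k_1-k_0+2)^m$ candidates. If $t$ is the
top row of $c$, fix a column that reaches row $t$ and call it the \emph{peak}
of $c$. The \emph{disk} of $c$ has center $p_i$ and radius
$R_c=2\gamma^tr_i$. It contains all padded footprints of $c$.

Two candidates \emph{clash} if they belong to the same label, or if their
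padded footprints meet in a grid view in which both are active. By (F2) this
takes one test per column. Sets of pairwise non-clashing candidates are safe
grid labelings.

Apply Lemma~\ref{lem:grids} with $\Lambda=10/\eta^2$ and try all systems,
discarding the candidates without a home. Let $z$ be a home, and let $c$ be a
candidate whose home is a proper ancestor of $z$. We call $c$ \emph{near} $z$
if its anchor has distance at most $2\diam(z)/\eta$ from $z$, and \emph{far}
otherwise. Although many large labels may reach $z$ at different scales, the
next two lemmas show that constantly many parameters describe their effect.

\begin{lemma}\label{lem:near}
  A set of pairwise non-clashing candidates contains at most $m$ candidates
  near $z$ and at most $mM^2$ candidates with home $z$.
\end{lemma}
\begin{proof}
  Let $c,c'$ be non-clashing candidates with the same peak $j$, and put
  $R=\min\{R_c,R_{c'}\}$. Suppose that $c$ has the lower top row $t$. Both are
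  active in $(t,j)$, and there the padded footprint of $c$ contains the disk of
  radius $\eta R_c/2$ around its anchor. So the two anchors are more than
  $\eta R/2$ apart.

  If both were near $z$, then $\diam(z)\le R/\Lambda$, and their anchors would
  be within distance $5\diam(z)/\eta\le\eta R/2$. If both had home $z$ and
  anchors in the same pixel, these would be within distance
  $R/\Lambda\le\eta R/2$. So each peak accounts for at most one near candidate
  and at most one candidate per pixel of $z$. \qed
\end{proof}

Let $c$ be a candidate of label $i$ that is far from $z$. Its \emph{ceiling}
on $z$ assigns to each column $j$ the lowest row $k\ge k_0$ such that $c$ is
active in $(k,j)$ and $F_i(k,j)$ meets $z$, or $\infty$ if there is none. A
candidate \emph{respects} a ceiling if each of its nonempty columns ends
strictly below the ceiling.

\begin{lemma}\label{lem:far}
  Let $c$ be far from $z$, and let $c'$ be a candidate whose disk lies in $z$.
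  If $c'$ respects the ceiling of $c$ on $z$, then the two do not clash. If
  both belong to a spacious grid labeling, then $c'$ respects this ceiling.
\end{lemma}
\begin{proof}
  The anchor $p_i$ of $c$ lies outside $z$, so the labels are different. If the
  candidates clash, then by (F2) they do so in a grid view $(k,j)$ with
  $k\ge k_0$. There $F_i(k,j)$ meets $z$ and $c'$ is active, so $c'$ does not
  respect the ceiling.

  Conversely, suppose that $c'$ reaches the ceiling $k$ in column $j$. Since
  its pattern is closed downward, $c'$ is active in $(k,j)$. As $F_i(k,j)$ meets
  $z$ and $c$ is far, (F3) gives $2\gamma^kr_i>2\diam(z)/\eta$. The two padded
  footprints thus have distance at most $\diam(z)<\eta\gamma^kr_i$, which is
  impossible in a spacious labeling. \qed
\end{proof}

A \emph{state} of the dynamic program is a triple $(z,\mathcal N,\beta)$. Here
$z$ is a home, $\mathcal N$ is a set of pairwise non-clashing candidates near
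$z$, and $\beta$ assigns an element of $\{k_0,\dots,k_1,\infty\}$ to each
column. Define
\[
  T(z,\mathcal N,\beta)=\max_{\mathcal Y}\Bigl(\operatorname{value}(\mathcal Y)
  +\sum_{\text{children }z'\text{ of }z}T(z',\mathcal N',\beta')\Bigr).
\]
The maximum is over all sets $\mathcal Y$ of candidates with home $z$ that
respect $\beta$ and clash neither with each other nor with $\mathcal N$. The
set $\mathcal N'$ consists of the members of $\mathcal N\cup\mathcal Y$ that
are near $z'$. The function $\beta'$ is the columnwise minimum of $\beta$ and
the ceilings on $z'$ of the remaining members. At the roots we take
$\mathcal N=\emptyset$ and $\beta\equiv\infty$. By Lemma~\ref{lem:near} there
are polynomially many states and polynomially many choices of $\mathcal Y$.

The chosen candidates do not clash. Two candidates with disjoint homes have
disjoint disks, and two with the same home are compared directly. Now let the
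home of $c$ be a proper ancestor of the home of $c'$. On the way down, $c$
either stays in $\mathcal N$ and is compared with $c'$ directly, or it enters
the ceiling at some home that contains the disk of $c'$. In the latter case
the first part of Lemma~\ref{lem:far} applies.

Conversely, take a spacious grid labeling made of candidates and keep those
that have a home. By the second part of Lemma~\ref{lem:far}, they form a
permitted choice at every node. In some grid system they carry a
$(1-\eps)$-fraction of the value. By Lemma~\ref{lem:discretize}, the best
solution found has value at least $(1-4\eps)\OPT$.

\begin{theorem}\label{thm:ptas}
  For $\rho$-balanced maps with fixed $\rho$, with or without rotation, simple
  \maxtotal has a PTAS both for consistent labelings and for box labelings.
  This holds for arbitrary label sizes and weights and for every
  non-increasing $\varphi$.
\end{theorem}

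\section{Conclusion}

Consistent labeling under panning, zooming, and rotation can be approximated
arbitrarily well for balanced maps, in all four consistency models.
Individual minimum scales, unbounded aspect ratios, and point obstacles for
corner anchors each lead to an APX-hard problem.

Several questions remain. Our schemes rely on zooming, so they do not subsume
the fixed-scale EPTAS of~\cite{gnr}. They also do not cover maps in which
different labels are anchored at opposite corners, since such pairs are not
balanced. We do not know whether this case has a PTAS without symbols, nor
whether Theorem~\ref{thm:ptas} can be improved to an EPTAS. Finally, the
dependence on $\eps$ in Theorem~\ref{thm:eptas} is doubly exponential and
would have to be reduced considerably for practical use.

\begin{thebibliography}{10}

\bibitem{acw}
A.~Adamaszek, P.~Chalermsook, and A.~Wiese.
\newblock How to tame rectangles: Solving independent set and coloring of
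  rectangles via shrinking.
\newblock {\em Proc. APPROX/RANDOM}, pp.~43--60, 2015.

\bibitem{bnns}
L.~Barth, B.~Niedermann, M.~N\"ollenburg, and D.~Strash.
\newblock Temporal map labeling: A new unified framework with experiments.
\newblock arXiv:1609.06327, 2016.

\bibitem{bdy}
K.~Been, E.~Daiches, and C.~Yap.
\newblock Dynamic map labeling.
\newblock {\em IEEE Trans. Vis. Comput. Graph.} 12(5):773--780, 2006.

\bibitem{bnpw}
K.~Been, M.~N\"ollenburg, S.-H. Poon, and A.~Wolff.
\newblock Optimizing active ranges for consistent dynamic map labeling.
\newblock {\em Comput. Geom. Theory Appl.} 43(3):312--328, 2010.

\bibitem{chan}
T.~M. Chan.
\newblock Polynomial-time approximation schemes for packing and piercing fat
  objects.
\newblock {\em J. Algorithms} 46(2):178--189, 2003.

\bibitem{cc}
M.~Chleb\'ik and J.~Chleb\'ikov\'a.
\newblock Complexity of approximating bounded variants of optimization
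  problems.
\newblock {\em Theoret. Comput. Sci.} 354(3):320--338, 2006.

\bibitem{ds}
R.~Dondi and F.~Sikora.
\newblock The longest run subsequence problem: Further complexity results.
\newblock {\em Proc. 32nd Sympos. Combinatorial Pattern Matching (CPM)}, 2021.

\bibitem{ejs}
T.~Erlebach, K.~Jansen, and E.~Seidel.
\newblock Polynomial-time approximation schemes for geometric intersection
  graphs.
\newblock {\em SIAM J. Comput.} 34(6):1302--1323, 2005.

\bibitem{gnn}
A.~Gemsa, B.~Niedermann, and M.~N\"ollenburg.
\newblock Trajectory-based dynamic map labeling.
\newblock arXiv:1309.3963, 2013.

\bibitem{gnr}
A.~Gemsa, M.~N\"ollenburg, and I.~Rutter.
\newblock Consistent labeling of rotating maps.
\newblock arXiv:1104.5634, 2011. Journal version: {\em J. Comput. Geom.}
  7(1):308--331, 2016.

\bibitem{gnr-eval}
A.~Gemsa, M.~N\"ollenburg, and I.~Rutter.
\newblock Evaluation of labeling strategies for rotating maps.
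\newblock arXiv:1404.1849, 2014.

\bibitem{hp}
S.~Har-Peled.
\newblock {\em Geometric Approximation Algorithms}.
\newblock American Mathematical Society, 2011.

\bibitem{hm}
D.~S. Hochbaum and W.~Maass.
\newblock Approximation schemes for covering and packing problems in image
  processing and VLSI.
\newblock {\em J. ACM} 32(1):130--136, 1985.

\bibitem{llp}
C.-S. Liao, C.-W. Liang, and S.-H. Poon.
\newblock Approximation algorithms on consistent dynamic map labeling.
\newblock {\em Theoret. Comput. Sci.} 640:84--93, 2016.

\bibitem{wiese}
A.~Wiese.
\newblock Independent set of convex polygons: From $n^\epsilon$ to
  $1+\epsilon$ via shrinking.
\newblock {\em Algorithmica} 80(3):918--934, 2018.

\bibitem{zplll}
X.~Zhang, S.-H. Poon, S.~Liu, M.~Li, and V.~C.~S. Lee.
\newblock Consistent dynamic map labeling with fairness and importance.
\newblock {\em Comput. Aided Geom. Design} 81, 2020.

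\end{thebibliography}

\end{document}
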